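\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{Schwarzschild Quantum Fluctuations from Closed Light Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the nonlocal parts of $\langle\Phi^2\rangle$ and $\langle\dot\Phi^2\rangle$, for a massless scalar field in the Boulware vacuum of Schwarzschild spacetime, as exact series of integrals over polygons whose sides are light rays. The series involve no mode functions and no subtractions, and in each of them all terms have the same sign. After $n$ terms the relative errors are at most $56e^{1-n}$ and $448e^{1-n}$ respectively, at every radius outside the horizon. The same construction proves that Page's approximation is a strict lower bound on $\langle\Phi^2\rangle$ in the Hartle-Hawking state, and that the analogous bound holds at every temperature for every Reissner-Nordstr\"om black hole.
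\end{abstract}

\maketitle

\section{Introduction}

The partial wave expansion reduces quantum expectation values outside a Schwarzschild black hole to sums over solutions of the Regge-Wheeler equation \cite{Candelas}. After renormalization, each such quantity consists of an elementary local term and a nonlocal remainder. For $\langle\Phi^2\rangle$ in the Hartle-Hawking state, Candelas and Howard \cite{CH} found that the local term is Page's approximation \cite{Page} and that the remainder is numerically small. In the Boulware vacuum, by contrast, the remainder dominates at large distances \cite{AF}. Graham \cite{Graham} computed the Boulware remainders $\Delta(r)$ and $\Delta_{k^2}(r)$ of $\langle\Phi^2\rangle_B$ and $\langle\dot\Phi^2\rangle_B$ by combining a variable phase method at imaginary wave number with a WKB subtraction.

Several other schemes for this kind of calculation are available, based on WKB expansions \cite{Anderson,AHS}, pragmatic mode sums \cite{LO}, and extended coordinates \cite{TBO,ABOPT,shells}. In all of them the answer is what survives a cancellation between large quantities, and its accuracy is assessed numerically. Rigorous sign results for $\langle\Phi^2\rangle$ are known in other settings, such as certain ultrastatic spacetimes with compact spatial sections \cite{Sanders}. For the black hole, however, we know of no proof of even the sign of the remainder at finite radius.

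Here we carry out the cancellation analytically. We compare the Green's function at wave number $k=i\kappa$ with the exact static potential \cite{Copson,Linet,Wiseman} multiplied by $e^{-\kappa\tau}$, where $\tau$ is the light travel time. The error this function makes in the field equation turns out to be an integral of a perfect square, so it has a definite sign, and a sum rule bounds its total size by $1/e$. Iterating it gives a series of positive terms for $\Delta$ and $-\Delta_{k^2}$, Eq.~(\ref{series}), with an explicit error bound that is uniform in $r$, Eq.~(\ref{error}). In particular $\Delta>0$ and $\Delta_{k^2}<0$ everywhere, and Page's approximation always lies below the true value, Eq.~(\ref{page}).

The iteration of an approximate Green's function is the classical parametrix method, which Balian and Bloch \cite{BB} formulated as multiple scattering along classical paths. Bounding a kernel by a function of distance is familiar from comparison geometry \cite{CY}. We also use two properties of the optical metric discussed by Gibbons and Warnick \cite{GW}: its equatorial plane is negatively curved, and it is conformal to hyperbolic space. The new ingredients are the identity (\ref{focus}), the sum rule (\ref{sumrule}), and the resulting bounds (\ref{sandwich}) on the Green's function.

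\section{Light Rays and the Static Potential}

We use units in which $\hbar$, the speed of light, and Newton's constant equal one, and write $f=1-2M/r$ and $dr_*=dr/f$. On the spatial region $\Sigma=\{r>2M\}$ we introduce the optical metric and a measure,
\begin{equation}
ds_{\rm opt}^2=dr_*^2+\frac{r^2}{f}\,d\Omega^2\,,\qquad d\mu=r^2\,dr_*\,d\Omega\,.
\end{equation}
The metric is complete, and $\mu$ is $f$ times its volume measure. Gradients and norms refer to the optical metric, while divergences and kernels are taken with respect to $\mu$. The massless Klein-Gordon equation is then $\ddot\Phi+L\Phi=0$ with $L=-\dv\nabla$, and in each partial wave $rLr^{-1}$ is the Regge-Wheeler operator. For $\kappa>0$, let $G_\kappa(x,y)$ be the kernel of $(L+\kappa^2)^{-1}$. It is symmetric and positive, and it is the increasing limit of the Dirichlet Green's functions of bounded domains \cite{Grigoryan}.

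Fix a point $y$ at radius $r_0$. A subscript zero will denote values at $y$. For a point $x$ at radius $r$ and angular separation $\gamma$ from $y$, set $c=\cos\gamma$, $s=\sin\gamma$, $\rho=r-M$, and
\begin{equation}
R(x,y)^2=\rho^2+\rho_0^2-2\rho\rho_0c-M^2s^2=(\rho-\rho_0c)^2+r_0^2f_0s^2\,.
\label{Rdef}
\end{equation}
The static Green's function is known in closed form \cite{Candelas,Wiseman},
\begin{equation}
L\,\frac{1}{4\pi R}=\delta_y\,,\qquad
\frac1R=\frac1M\sum_{\ell=0}^\infty(2\ell+1)P_\ell(\rho_</M)\,Q_\ell(\rho_>/M)\,P_\ell(c)\,.
\label{static}
\end{equation}
Let $\tau(x,y)$ be the optical distance. From Eq.~(\ref{Rdef}), $R/\tau\to f_0$ as $x\to y$, and $R$ is bounded away from zero outside any neighborhood of $y$.

Optical geodesics are the spatial paths of light rays. Along a ray leaving $y$ with impact parameter $b$, we use the affine parameter $\lambda$, with $d\lambda=f\,d\tau$ and $\lambda=0$ at $y$, and denote $d/d\lambda$ by a prime. With $p=r'$ and $\omega=\gamma'=b/r^2$, the geodesic equations are
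\begin{equation}
p^2+\omega^2r^2f=1\,,\qquad p'=\omega^2(r-3M)\,,\qquad \omega'=-2p\omega/r\,.
\label{geod}
\end{equation}
The part of a nonradial ray on which $0<\gamma<\pi$ will be called a segment.

Segments provide polar coordinates on $\Sigma$. The equatorial plane has Gauss curvature $-(2M/r^3)(1-3M/2r)<0$, so by the Cartan-Hadamard theorem the exponential map of its universal cover is a diffeomorphism and every geodesic in the cover is minimizing. Any curve in $\Sigma$ projects to a curve $(r,\gamma)$ in the cover that is no longer, and $\gamma$ is monotonic along rays. Hence every point off the axis $s=0$ lies on exactly one segment, that segment realizes $\tau$, and away from $y$ the distance $\tau$ is a smooth function of $(r,\gamma)$ for $0\le\gamma\le\pi$. If $d\Omega_0$ is the solid angle of initial directions, we have
\begin{equation}
d\mu=\frac{D_\perp D_\parallel}{f_0}\,d\tau\,d\Omega_0\,,
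\label{polar}
\end{equation}
where $D_\perp$ and $D_\parallel$ are $\sqrt{ff_0}$ times the optical Jacobi fields perpendicular and parallel to the orbital plane. They are positive on each segment and obey the equations of null geodesic deviation,
\begin{equation}
D_\perp''=-\Psi D_\perp\,,\qquad D_\parallel''=\Psi D_\parallel\,,\qquad \Psi=\frac{3Mb^2}{r^5}\,,
\label{jacobi}
\end{equation}
with $D(0)=0$ and $D'(0)=1$. The coefficients can be checked by applying Eq.~(\ref{geod}) to the solutions $rs$ and $rp$ generated by rotations. In particular, $D_\perp=r_0rs/b$.

The central quantity is the ratio
\begin{equation}
w=\frac{D_\perp D_\parallel}{R^2}\,,
\end{equation}
which compares the spreading of a light beam with the decay of the static potential. It is smooth in $\lambda$ and in the initial direction, with $w(0)=1$. As shown in Appendix~\ref{appA},
\begin{equation}
-w'=\frac{2D_\perp^2}{R^4}\int_0^\lambda\frac{D_\parallel}{D_\perp}\,B^2\,d\lambda\,,
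\qquad
B=\frac{p}{r}(\rho_0+Mc)-\frac{\omega}{s}\left(\rho-\rho_0c-Ms^2\right)\,,
\label{focus}
\end{equation}
and $B<0$ on every segment. Thus $w$ decreases strictly, and
\begin{equation}
d\nu_y=-\frac{1}{4\pi f_0}\,\frac{\partial w}{\partial\tau}\,d\tau\,d\Omega_0
\label{nudef}
\end{equation}
defines a positive measure on $\Sigma$, which gives no weight to the axis. The same Appendix shows that near $y$
\begin{equation}
\nu_y(\{\tau\le t\})=\frac{M^2f_0^3}{70\,r_0^8}\,t^6+{\cal O}(t^7)\,.
\label{small}
\end{equation}

By Eq.~(\ref{polar}), this definition is equivalent to
\begin{equation}
\dv\frac{\nabla\tau}{4\pi R^2}=\frac{1}{f_0}\,\delta_y-\nu_y\,,
\label{divtau}
\end{equation}
where the first term is the flux through a small sphere around $y$. This equation holds in the sense of distributions on all of $\Sigma$. Indeed, on compact sets not containing $y$ the vector field is bounded and its divergence is ${\cal O}(1/s)$, which is integrable, so a thin tube around the axis contributes nothing in the limit.

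To find the total mass of $\nu_y$, we introduce the elementary function
\begin{equation}
\Theta(x,y)=R+4M\chi\,,\qquad \sinh\chi=\frac{MR}{rr_0\sqrt{ff_0}}\,.
\label{Theta}
\end{equation}
In Appendix~\ref{appB} we show that it satisfies
\begin{equation}
\dv\frac{\nabla\Theta}{4\pi R^2}=\left(\frac1{f_0}-\frac{2M}{r_0}\right)\delta_y\,,\qquad |\nabla\Theta|<1\,,
\label{divTheta}
\end{equation}
and
\begin{equation}
R\le\Theta\le\tau\le\Theta+7R\,.
\label{compare}
\end{equation}
Subtract Eq.~(\ref{divtau}) from Eq.~(\ref{divTheta}) and integrate against a nonincreasing cutoff $\zeta(\tau)$ with $\zeta(0)=1$. The result is
\begin{equation}
\int\zeta\,d\nu_y=\frac{2M}{r_0}+\int\frac{d\zeta}{d\tau}\,\frac{1-\nabla\tau\cdot\nabla\Theta}{4\pi R^2}\,d\mu\le\frac{2M}{r_0}\,.
\end{equation}
For the opposite inequality, take a cutoff $\zeta(r_*)$ that equals one near $y$ and falls monotonically to zero at both ends. Equation~(\ref{divtau}) gives $\int\zeta\,d\nu_y\ge 1/f_0-\int|\nabla\zeta|\,d\mu/(4\pi R^2)$. The integral $r^2\int d\Omega/(4\pi R^2)$ tends to $1$ at infinity and to $4M^2/(r_0^2f_0)$ at the horizon, where $R=\rho_0-Mc$. As the cutoff is removed, the lower bound therefore tends to $1/f_0-1-4M^2/(r_0^2f_0)=2M/r_0$. We obtain the sum rule
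\begin{equation}
\nu_y(\Sigma)=\frac{2M}{r_0}\,.
\label{sumrule}
\end{equation}

\section{Multiple Scattering at Imaginary Wave Number}

We now compare $G_\kappa$ with the two symmetric kernels
\begin{equation}
G_\kappa^-=\frac{e^{-\kappa\tau}}{4\pi R}\,,\qquad G_\kappa^+=\frac{e^{-\kappa\Theta}}{4\pi R}\,.
\end{equation}
Since $1/R$ is harmonic away from $y$, for $F=\tau$ or $F=\Theta$ we have there
\begin{equation}
(L+\kappa^2)\frac{e^{-\kappa F}}{4\pi R}
=e^{-\kappa F}\left[\kappa^2\,\frac{1-|\nabla F|^2}{4\pi R}+\kappa R\,\dv\frac{\nabla F}{4\pi R^2}\right]\,.
\end{equation}
Both kernels have the same unit flux at $y$ as $1/(4\pi R)$. Equations (\ref{divtau}) and (\ref{divTheta}) therefore give
\begin{eqnarray}
(L+\kappa^2)\,G_\kappa^+&=&\delta_y+\kappa^2\left(1-|\nabla\Theta|^2\right)G_\kappa^+\,,\label{super}\\
(L+\kappa^2)\,G_\kappa^-&=&\delta_y-K(y,\cdot)\,,\qquad
K(y,dz)=\kappa R(z,y)\,e^{-\kappa\tau(z,y)}\,d\nu_y(z)\,.\label{sub}
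\end{eqnarray}
The scattering kernel $K$ is positive. Because $\kappa Re^{-\kappa\tau}\le\kappa\tau e^{-\kappa\tau}\le1/e$, the sum rule shows that it is also small, for every $\kappa$ and every $y$:
\begin{equation}
K(y,\Sigma)\le\frac{2M}{e\,r_0}<\frac1e\,.
\label{contraction}
\end{equation}

On a smooth bounded domain containing $y$, the difference between $G_\kappa^+$ and the Dirichlet Green's function is positive on the boundary, and by Eq.~(\ref{super}) it has a nonnegative, square integrable source. The maximum principle and exhaustion of $\Sigma$ give $G_\kappa\le G_\kappa^+$. Applying Green's identity to Eq.~(\ref{sub}), with the details given in Appendix~\ref{appC}, we find
\begin{equation}
G_\kappa(x,y)=G_\kappa^-(x,y)+\int K(y,dz)\,G_\kappa(x,z)\,,
\label{LS}
\end{equation}
where the last term is continuous in $x$, including at $x=y$. That term is positive, so for all $x\ne y$ and $\kappa>0$,
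\begin{equation}
\frac{e^{-\kappa\tau}}{4\pi R}<G_\kappa(x,y)\le\frac{e^{-\kappa\Theta}}{4\pi R}\,.
\label{sandwich}
\end{equation}

Next we connect these kernels to the renormalized mode sum. At $r=r_0$, write $4\pi G_\kappa=\sum_\ell(2\ell+1)g_\ell(\kappa,r)P_\ell(c)$, so that $r^2g_\ell$ is the Regge-Wheeler Green's function at coincident points. The standard subtracted sum \cite{CH,Anderson,AF,Graham} is
\begin{equation}
W(\kappa,r)=\sum_{\ell=0}^\infty\left[(2\ell+1)\,g_\ell(\kappa,r)-\frac{1}{r\sqrt f}\right]+\frac{\kappa}{f}\,.
\label{Wdef}
\end{equation}
By Eqs.~(\ref{static}) and (\ref{sandwich}), $g_\ell(0,r)=P_\ell(\rho/M)Q_\ell(\rho/M)/M$. For these values the sum in Eq.~(\ref{Wdef}) vanishes, by an identity of Ref.~\cite{CH}, and so
\begin{equation}
W=\frac\kappa f-\sum_{\ell=0}^\infty(2\ell+1)\left[g_\ell(0,r)-g_\ell(\kappa,r)\right]\,.
\end{equation}
The terms of this sum are nonnegative, because the resolvent decreases with $\kappa$. They are the Legendre coefficients of $1/R-4\pi G_\kappa$, which is continuous on the sphere by Eq.~(\ref{LS}). By Abel summation and monotone convergence, their sum is the value of that function at $\gamma=0$. Since $(1-e^{-\kappa\tau})/R\to\kappa/f$, we conclude that for $y$ at radius $r$,
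\begin{equation}
W(\kappa,r)=4\pi\lim_{x\to y}\left[G_\kappa(x,y)-G_\kappa^-(x,y)\right]=4\pi\int K(y,dz)\,G_\kappa(y,z)\,.
\label{Wexact}
\end{equation}
The kernel $G_\kappa^-$ thus accounts for all of the subtractions exactly.

We can now iterate. For a kernel $A$, define
\begin{equation}
[A]_n=4\pi\int K(y,dz_1)\,K(z_1,dz_2)\cdots K(z_{n-1},dz_n)\,A(y,z_n)\,,\qquad W_n=[G_\kappa^-]_n>0\,.
\end{equation}
Equation~(\ref{Wexact}) says that $W=[G_\kappa]_1$, and Eq.~(\ref{LS}) gives $[G_\kappa]_n=W_n+[G_\kappa]_{n+1}$. The remainder after $n$ terms is therefore $[G_\kappa-G_\kappa^-]_n$. By Eq.~(\ref{compare}), $4\pi(G_\kappa^+-G_\kappa^-)\le\kappa(\tau-\Theta)/R\le7\kappa$. Applying Eq.~(\ref{contraction}) to the integrals over $z_n,\dots,z_2$, we obtain
\begin{equation}
0<W-\sum_{i=1}^nW_i\le[G_\kappa^+-G_\kappa^-]_n\le7e^{1-n}\kappa^2\int\tau\,e^{-\kappa\tau}\,d\nu_y\,.
\label{Werror}
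\end{equation}
For $n=1$, the first two inequalities read
\begin{equation}
\kappa\int e^{-2\kappa\tau}\,d\nu_y<W(\kappa,r)\le\kappa\int e^{-\kappa(\tau+\Theta)}\,d\nu_y\,.
\label{Wfirst}
\end{equation}
With the sum rule, this gives $0<W<2M\kappa/r$, and $W/\kappa\to2M/r$ as $\kappa\to0$.

\section{Quantum Expectation Values From Closed Light Paths}

For $j=0$ and $j=2$, define
\begin{equation}
I_j(r)=\frac{1}{4\pi^2}\int_0^\infty\kappa^j\,W(\kappa,r)\,d\kappa\,.
\end{equation}
Point splitting gives \cite{Candelas,Anderson,AF}
\begin{equation}
\langle\Phi^2\rangle_B=-\frac{M^2}{48\pi^2r^4f}+I_0(r)\,,
\end{equation}
and $\langle\dot\Phi^2\rangle_B$ is similarly a local term minus $I_2(r)$. The dimensionless remainders of Ref.~\cite{Graham} are\footnote{Our normalization is that of Eq.~(10) of Ref.~\cite{AF}. The bracket in the imaginary-axis integrals of Ref.~\cite{Graham} equals $4\kappa r^2W$. Including both sides of the branch cut gives it the prefactor $1/(16\pi^2r^2)$, twice the one printed there.}
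\begin{equation}
\Delta=(2M)^2I_0\,,\qquad \Delta_{k^2}=-(2M)^4I_2\,.
\end{equation}

The frequency dependence of each $W_n$ is elementary. Set $z_0=y$, and define the optical perimeter of the polygon $z_0z_1\cdots z_n$ and a positive weight by
\begin{equation}
{\cal L}_n=\tau(z_n,y)+\sum_{i=1}^n\tau(z_{i-1},z_i)\,,\qquad
d\Pi_n=\frac{1}{R(z_n,y)}\prod_{i=1}^nR(z_{i-1},z_i)\,d\nu_{z_{i-1}}(z_i)\,.
\end{equation}
Then $W_n=\kappa^n\int e^{-\kappa{\cal L}_n}d\Pi_n$. Equation~(\ref{Werror}) shows that $W=\sum_nW_n$, and positivity allows us to integrate over $\kappa$ term by term. We arrive at our main result,
\begin{equation}
I_j(r)=\sum_{n=1}^\infty I_{j,n}(r)\,,\qquad
I_{j,n}=\frac{(n+j)!}{4\pi^2}\int\frac{d\Pi_n}{{\cal L}_n^{\,n+j+1}}>0\,.
\label{series}
\end{equation}
The leading terms describe a ray that goes out and returns along the same path,
\begin{equation}
I_{0,1}=\frac{1}{16\pi^2}\int\frac{d\nu_y}{\tau^2}\,,\qquad
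I_{2,1}=\frac{3}{32\pi^2}\int\frac{d\nu_y}{\tau^4}\,.
\end{equation}
They are finite by Eqs.~(\ref{small}) and (\ref{sumrule}), and axial symmetry reduces them to double integrals.

Integrating the right side of Eq.~(\ref{Werror}) against $\kappa^j\,d\kappa/(4\pi^2)$ gives $7(j+2)2^{j+2}e^{1-n}I_{j,1}$. Hence, for every $r>2M$ and every $n\ge1$,
\begin{equation}
0<I_0-\sum_{i=1}^nI_{0,i}\le56\,e^{1-n}I_{0,1}\,,\qquad
0<I_2-\sum_{i=1}^nI_{2,i}\le448\,e^{1-n}I_{2,1}\,.
\label{error}
\end{equation}
Since $I_{j,1}<I_j$, these are bounds on the relative error, uniform from the horizon to infinity. In particular,
\begin{equation}
\Delta(r)>0\qquad\hbox{and}\qquad\Delta_{k^2}(r)<0\qquad\hbox{for all }r>2M\,.
\end{equation}

The middle expression in Eq.~(\ref{Werror}) gives a sharper estimate. Every partial sum is a lower bound, and it becomes an upper bound if, in its last term, the closing side $\tau(z_n,y)$ is replaced by $\Theta(z_n,y)$. At first order,
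\begin{equation}
I_{j,1}<I_j\le\frac{(j+1)!}{4\pi^2}\int\frac{d\nu_y}{(\tau+\Theta)^{j+2}}<2^{j+2}I_{j,1}\,.
\label{first}
\end{equation}

In the static thermal state at temperature $T$, the frequency integral becomes a Matsubara sum \cite{CH,Anderson},
\begin{equation}
\langle\Phi^2\rangle_T=\frac{T^2}{12f}-\frac{M^2}{48\pi^2r^4f}+J_T(r)\,,\qquad
J_T=\frac{T}{2\pi}\sum_{q=1}^\infty W(2\pi qT,r)\,.
\label{thermal}
\end{equation}
Summing Eq.~(\ref{Wfirst}) over these frequencies gives
\begin{equation}
\frac{T^2}{4}\int\frac{d\nu_y}{\sinh^2(2\pi T\tau)}<J_T\le\frac{T^2}{4}\int\frac{d\nu_y}{\sinh^2[\pi T(\tau+\Theta)]}\,.
\label{thermalbounds}
\end{equation}
The full series also converges uniformly in $T$. With $h=\pi T\tau$, we have $(2h)^3\sum_qq^2e^{-2qh}=2h^3\cosh h/\sinh^3h\le2$, by the elementary inequality $\cosh h\le(\sinh h/h)^3$. Equation~(\ref{Werror}) then bounds the absolute error in $J_T$ after $n$ terms by $56e^{1-n}I_{0,1}$.

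At the Hawking temperature $T=1/(8\pi M)$, the local terms in Eq.~(\ref{thermal}) are Page's approximation. In the Hartle-Hawking state we have therefore proved that
\begin{equation}
\langle\Phi^2\rangle_H>\frac{1}{768\pi^2M^2}\,\frac{1-(2M/r)^4}{1-2M/r}\qquad\hbox{for all }r>2M\,.
\label{page}
\end{equation}

Two known limits provide checks, neither of which is used in the derivation. First, Eq.~(\ref{small}) implies
\begin{equation}
W_1\sim\frac{9M^2f^3}{56\,r^8\kappa^5}\qquad\hbox{as }\kappa\to\infty\,.
\end{equation}
By Eqs.~(2.6) and (3.4) of Anderson and Hu \cite{AH}, the coefficient of $\kappa^{-5}$ in $W$ should be $-12v_{200}$, where $v_{200}=-3M^2f^3/(224r^8)$ is the Hadamard coefficient they obtain from sixth-order WKB. The two values agree. Second, for $r\gg M$ we can make a heuristic thin lens estimate. Behind the hole, $w\approx1-(b_E/b)^4$ with $b_E^2=4Mr(\tau-r)/\tau$, and segments with $b<b_E$ have already ended. Then $\nu_y(\{\tau\le t\})\approx2M(1/r-1/t)$ for $t>r$, which gives $I_{0,1}\approx M/(24\pi^2r^3)$, the known far-field value of $\langle\Phi^2\rangle_B$ \cite{AF}.

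\section{Extension to Charged Black Holes}

The sign results extend to $f=1-2M/r+Q^2/r^2$ with $0<|Q|\le M$. Let $m=\sqrt{M^2-Q^2}$, $r_\pm=M\pm m$, and $\Sigma=\{r>r_+\}$, and keep $\rho=r-M$. The static equation depends only on $r^2f=\rho^2-m^2$, so Eqs.~(\ref{Rdef}) and (\ref{static}) and the identity of Ref.~\cite{CH} hold with $m$ in place of $M$. Formulas at $m=0$ are understood as limits.

The equatorial Gauss curvature is $N^3\,d^2N/dr^2$ with $N=\sqrt f$. It is negative because $N$ is a decreasing concave function of $1/r$, so segments again provide polar coordinates. As shown in Appendix~\ref{appA}, Eq.~(\ref{focus}) holds with $B^2$ replaced by a strictly positive sum of two squares, and $\nu_y$ is again a positive measure.

For the upper bound we take $\Theta=R+r_+^2\chi/m$, with $m$ replacing $M$ in $\chi$. The computation in Appendix~\ref{appB} then gives
\begin{equation}
\dv\frac{\nabla\Theta}{4\pi R^2}=\left(1+\frac{r_+^2}{r_0^2f_0}\right)\delta_y\,,\qquad
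|\nabla\Theta|\le f+\frac{r_+^2}{r^2}=1-\frac{2M(r-r_+)}{r^2}<1\,,
\end{equation}
and the sum rule becomes $\nu_y(\Sigma)=2M/(r_0-r_-)$. This mass can exceed one, so we do not claim the convergence rate (\ref{error}). However, the derivations of Eqs.~(\ref{sandwich}), (\ref{Wfirst}), and (\ref{thermalbounds}), and of Eq.~(\ref{first}) with $j=0$, require only that it be finite. These bounds therefore remain valid. The integrals in them converge because $\int\tau^{-2}d\nu_y\le16\pi^2I_0$ and the renormalized integral $I_0$ is finite \cite{Anderson}.

Adding the local term of Refs.~\cite{Anderson,AHS}, we find
\begin{equation}
\langle\Phi^2\rangle_T>\frac{T^2}{12f}-\frac{(df/dr)^2}{192\pi^2f}+\frac{Q^2}{48\pi^2r^4}
\qquad\hbox{for all }|Q|\le M,\ T\ge0,\ r>r_+\,.
\end{equation}
For $|Q|=M$ and $T=0$ the right side vanishes identically. The vacuum polarization is thus strictly positive everywhere outside an extremal black hole.

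\section{Discussion}

We have shown that the renormalized Regge-Wheeler mode sum equals a series of positive integrals built from the static potential and from null geodesics. The representation determines the signs of the remainders computed in Refs.~\cite{CH,Graham}, and at each order it encloses them between upper and lower bounds whose separation is bounded by a geometric sequence. It also gives the remainder a geometric meaning: it arises because gravitational focusing makes the amplitude of a light beam decay more slowly than the static field of the same source.

We have not evaluated the integrals numerically. The $n$th term has dimension $3n-1$, so mode sums are likely to remain faster when many digits are wanted, although positivity makes the higher terms natural candidates for Monte Carlo integration. The full stress-energy tensor involves radial derivatives of $\langle\Phi^2\rangle$, which our estimates do not control. Bounds on those derivatives could turn numerical results on energy conditions in the Schwarzschild background into proofs.

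\appendix

\section{Focusing identity}
\label{appA}

In this Appendix we derive Eqs.~(\ref{focus}) and (\ref{small}). Write
\begin{equation}
S=R^2\,,\qquad Y=\frac{S}{D_\perp}\,,\qquad a=\frac{D_\perp'}{D_\perp}=\frac pr+\frac{\omega c}{s}\,,\qquad
u=\rho-\rho_0c\,,\qquad v=\rho\rho_0-M^2c\,.
\end{equation}
Equation~(\ref{jacobi}) gives
\begin{equation}
Y''-\Psi Y=\frac{2E}{D_\perp}\,,\qquad E=\tfrac12S''-aS'+a^2S\,.
\label{Yeq}
\end{equation}
Using only the last two equations in (\ref{geod}), we have
\begin{equation}
\tfrac12S'=pu+\omega sv\,,\qquad
\tfrac12S''=p^2+2p\omega s\left(\rho_0-\frac vr\right)+\omega^2\left[(\rho-2M)u+cv+M^2s^2\right]\,.
\end{equation}
Thus $E$ is a quadratic form in $p$ and $\omega$. Substituting $r=u+\rho_0c+M$, $v=\rho_0u+(\rho_0^2-M^2)c$, and $S=u^2+(\rho_0^2-M^2)s^2$, we find that its coefficients are
\begin{align}
p^2:&\quad\frac{r^2-2ru+S}{r^2}=\frac{(\rho_0+Mc)^2}{r^2}\,,\nonumber\\
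p\omega:&\quad\frac{2}{rs}\left(r\rho_0s^2-2s^2v-cru+cS\right)=-\frac{2(\rho_0+Mc)(u-Ms^2)}{rs}\,,\nonumber\\
\omega^2:&\quad(\rho-2M)u-cv+M^2s^2+\frac{c^2S}{s^2}=\frac{(u-Ms^2)^2}{s^2}\,.
\end{align}
Hence $E=B^2$. The Wronskian $Y'D_\parallel-YD_\parallel'$ vanishes at $\lambda=0$ and has derivative $2ED_\parallel/D_\perp$. Since $w=D_\parallel/Y$, dividing the Wronskian by $Y^2$ gives Eq.~(\ref{focus}).

To find the sign and size of $B$, let $C=b(\rho c-\rho_0)-r^2ps$. Differentiation using Eq.~(\ref{geod}) gives
\begin{equation}
(rsB)'=\frac{3M\omega s}{r^2}\,C\,,\qquad C'=-2rs\,.
\end{equation}
Both $rsB$ and $C$ vanish at $\lambda=0$, so
\begin{equation}
B=-\frac{2}{r_0D_\perp}\int_0^\lambda d\lambda_1\,\Psi(\lambda_1)D_\perp(\lambda_1)\int_0^{\lambda_1}d\lambda_2\,D_\perp(\lambda_2)<0\,.
\end{equation}
For small $\lambda$ it follows that, uniformly in the initial direction,
\begin{equation}
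B=-\frac{\Psi_0\lambda^3}{4r_0}+{\cal O}(\lambda^4)\,,\qquad
1-w=\frac{\Psi_0^2\lambda^6}{336\,r_0^2}+{\cal O}(\lambda^7)\,.
\end{equation}
A ray leaving at angle $\alpha$ to the radial direction has $\Psi_0=3M\sin^2\alpha/(r_0^3f_0)$ and $\lambda=f_0\tau+{\cal O}(\tau^2)$. The angular average of $\sin^4\alpha$ is $8/15$, and Eq.~(\ref{nudef}) then gives Eq.~(\ref{small}).

With charge, $S$ increases by $Q^2s^2$ and $p'$ increases by $2Q^2\omega^2/r$. The solutions $rs$ and $rp$ show that the coefficients in Eq.~(\ref{jacobi}) become $\Psi_\perp=\omega^2(3M/r-2Q^2/r^2)$ and $\Psi_\parallel=\omega^2(3M/r-4Q^2/r^2)$. Therefore $Y''-\Psi_\parallel Y=2E/D_\perp$, where $E$ now contains the additional term $Q^2\omega^2S/r^2$. Define
\begin{equation}
A=\rho_0+Mc\,,\qquad\tilde B=\frac{ps}{r}-\omega c\,,\qquad H=A^2+Q^2s^2=r^2-2ru+S\,,
\end{equation}
and keep the expression for $B$ in Eq.~(\ref{focus}). The change in $S$ adds $Q^2(\tilde B^2-\omega^2)$ to $E$, and the change in $p'$ adds $2Q^2\omega^2u/r$. Altogether,
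\begin{equation}
E=B^2+Q^2\tilde B^2+\frac{Q^2\omega^2}{r^2}\,(2S-H)\,.
\end{equation}
Now $H(B^2+Q^2\tilde B^2)=(AB+Q^2s\tilde B)^2+Q^2(A\tilde B-sB)^2$, and $A\tilde B-sB=\omega(2u-r)=\omega(S-H)/r$. It follows that
\begin{equation}
E=\frac1H\left[\left(AB+Q^2s\tilde B\right)^2+\frac{Q^2\omega^2S^2}{r^2}\right]\,,
\end{equation}
which is strictly positive on every segment.

\section{Comparison of distances}
\label{appB}

Here we prove Eqs.~(\ref{divTheta}) and (\ref{compare}). To the point with radius $r$ and unit direction $\hat n$, assign the timelike Minkowski vector $X=(\rho,M\hat n)$. Then $X^2=r^2f$, $X\cdot X_0=v$, and
\begin{equation}
v^2-r^2f\,r_0^2f_0=M^2R^2\,.
\label{gram}
\end{equation}
Normalizing $X$ maps $\Sigma$ into unit hyperbolic space, whose metric pulls back to $(M/r^2)^2ds_{\rm opt}^2$ \cite{GW}. By Eq.~(\ref{gram}), $\chi$ is the hyperbolic distance and $\tanh\chi=MR/v$. In particular, $|\nabla\chi|=M/r^2$.

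The flux of $\nabla\chi/R^2$ per unit hyperbolic solid angle around $y$ is
\begin{equation}
f\cdot\frac{M}{r^2R^2}\cdot\frac{r^4}{M^2}\sinh^2\chi=\frac{M}{r_0^2f_0}\,.
\end{equation}
It is constant, so $\dv[\nabla\chi/(4\pi R^2)]=M\delta_y/(r_0^2f_0)$. Together with Eq.~(\ref{static}), this gives the first part of Eq.~(\ref{divTheta}).

For the gradient, we use $R\,\partial_rR=u$, $R\,\partial_\gamma R=sv$, and $d\chi=(M/v)[dR-R\rho\,dr/(r^2f)]$. With Eqs.~(\ref{Rdef}) and (\ref{gram}), they give
\begin{equation}
|\nabla R|^2=\frac{f(\rho^2-M^2c^2)}{r^2}\,,\qquad\nabla R\cdot\nabla\chi=\frac{Mfc}{r^2}\,,\qquad
|\nabla\Theta|^2=\frac{f(\rho^2-M^2c^2+8M^2c)}{r^2}+\frac{16M^4}{r^4}\,.
\label{grads}
\end{equation}
The last expression increases with $c$. Setting $c=1$ yields $|\nabla\Theta|\le f+4M^2/r^2=1-2Mf/r<1$, and integrating along a minimizing ray yields $\Theta\le\tau$. In the charged case the same steps apply with $X=(\rho,m\hat n)$, and the last expression becomes $f(\rho^2-m^2c^2+2r_+^2c)/r^2+r_+^4/r^4$, which again increases with $c$.

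It remains to bound $\tau$ from above for $Q=0$. Suppose first that $\gamma\le\pi/2$, and follow the hyperbolic geodesic obtained by normalizing $X(\sigma)=(1-\sigma)X_0+\sigma X$ for $0\le\sigma\le1$. Along it $d\chi=MR\,d\sigma/X(\sigma)^2$, with $R$ evaluated between the endpoints. Also $X(\sigma)^2=\eta^2r^2f$, where $\eta=|(1-\sigma)\hat n_0+\sigma\hat n|$ and $r$ is the radius along the path. The optical length element is $(r^2/M)\,d\chi$, so the length of the path exceeds $4M\chi$ by
\begin{equation}
R\int_0^1\left(1+\frac{2M}{r}\right)\frac{d\sigma}{\eta^2}\le\frac{2\gamma}{\sin\gamma}\,R\le\pi R\,.
\end{equation}

If $\gamma>\pi/2$, start from the path just constructed for the same two radii and angle $\pi/2$. Because $R$ and $\chi$ increase with $\gamma$, its length is at most $4M\chi+\pi R$. Cut it at $\sigma=1/2$ and insert a circular arc of angle $\gamma-\pi/2$. At the cut, $r-M=(\rho+\rho_0)/\sqrt2\ge\sqrt2M$. The ratio $r/[\sqrt f(r-M)]$ decreases with $r$, so the arc has length per unit angle
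\begin{equation}
\frac{r}{\sqrt f}\le\frac{(1+\sqrt2)^2}{2}\,(\rho+\rho_0)<3(\rho+\rho_0)\,.
\end{equation}
Since $M\le(\rho+\rho_0)/2$, Eq.~(\ref{Rdef}) gives $R\ge(\rho+\rho_0)(1-c)/2$. We also have $\gamma-\pi/2\le\pi(1-c)/4$, so the arc is shorter than $3\pi R/2$. In both cases $\tau\le4M\chi+5\pi R/2\le\Theta+7R$.

\section{Integral equation}
\label{appC}

Finally we justify Eq.~(\ref{LS}). Let $\varphi\ge0$ be smooth with compact support, and let $\psi=(L+\kappa^2)^{-1}\varphi$. Then $\psi$ is smooth and nonnegative, and $\psi$ and $\nabla\psi$ are square integrable. By Eq.~(\ref{polar}) and $w\le1$,
\begin{equation}
\int(G_\kappa^-)^2\,d\mu=\frac{1}{16\pi^2f_0}\int e^{-2\kappa\tau}\,w\,d\tau\,d\Omega_0<\infty\,.
\end{equation}
Equation~(\ref{grads}) gives $|\nabla R|\le1$ and hence $|\nabla G_\kappa^-|\le(\kappa+1/R)G_\kappa^-$. The gradient is therefore square integrable outside any neighborhood of $y$.

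Choose smooth cutoffs $\zeta_i=\zeta(r_*/i)$ that equal one near $y$ and increase to one everywhere. Test Eq.~(\ref{sub}) with $\zeta_i\psi$, test the equation for $\psi$ with $\zeta_iG_\kappa^-$, and subtract:
\begin{equation}
\int\zeta_i\,G_\kappa^-\varphi\,d\mu+\int K(y,dz)\,\zeta_i(z)\psi(z)-\psi(y)
=\int\nabla\zeta_i\cdot\left(G_\kappa^-\nabla\psi-\psi\nabla G_\kappa^-\right)d\mu\,.
\end{equation}
The right side is ${\cal O}(1/i)$ by the Cauchy-Schwarz inequality. Monotone convergence on the left then gives Eq.~(\ref{LS}) for almost every $x$.

To see that it holds pointwise, note that the density of $K(y,\cdot)$ with respect to $\mu$ is at worst ${\cal O}(1/\tau)$ near $y$, since $w$ is smooth, and is ${\cal O}(1/s)$ on compact sets away from $y$. It is therefore locally in $L^{7/4}$. The function $G_\kappa(x,\cdot)\le1/(4\pi R)$ is locally in $L^{7/3}$, uniformly for $x$ in a compact set. By H\"older's inequality, the contribution of a small ball around $x$ to the integral in Eq.~(\ref{LS}) tends to zero uniformly with its radius. Outside the ball, $G_\kappa$ is bounded and continuous and $K(y,\cdot)$ is finite, so dominated convergence applies. The integral is thus continuous in $x$ on all of $\Sigma$, and Eq.~(\ref{LS}) holds for every $x\ne y$.

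\end{document}
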